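\documentclass[11pt,leqno]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\bb}{b_1^{(2)}}
\newcommand{\rH}{\overline H{}^1}
\newcommand{\Ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}

\title{Planar covers, $\ell^2$-cup products and the simple loop conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
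\maketitle

\begin{abstract}
The simple loop conjecture predicts that a noninjective homomorphism from a closed orientable
surface group to the fundamental group of an orientable $3$-manifold kills an essential simple loop.
We prove it for surfaces of genus $g\geq2$ whenever the image has first $\ell^2$-Betti number greater
than $2g-4$. This settles the conjecture for genus two surfaces in hyperbolic $3$-manifolds of
infinite volume, and in every genus and every orientable $3$-manifold when the kernel is the normal
closure of one element. In particular, a one-relator quotient of a surface group is an orientable
$3$-manifold group exactly when the relator is simple. The proof rests on an inequality, valid for
every infinite finitely presented quotient of a surface group, between the first $\ell^2$-Betti number
and the complexity of the image of the fundamental class. Equality forces the cover defined by the
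kernel to be planar. The general conjecture remains open, in particular for maps onto lattices.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $S$ be a closed orientable surface and $M$ an orientable $3$-manifold. If an embedding $S\to M$ is
not injective on fundamental groups, the loop theorem finds an essential simple loop in the kernel.
The \emph{simple loop conjecture} \cite[Problem~3.96]{Kirby} asserts that the same is true of every
noninjective homomorphism $\pi_1(S)\to\pi_1(M)$. In this paper we prove the conjecture when the image
is large, as measured by its first $\ell^2$-Betti number. In genus two this covers every nonabelian
torsion-free Kleinian group of infinite covolume.

Gabai proved the corresponding statement for maps between closed surfaces \cite{Gabai85}. The
conjecture was established for Seifert manifolds by Hass \cite{Hass}, for graph manifolds by
Rubinstein and Wang \cite{RW}, and for Sol manifolds by Zemke \cite{Zemke}. Hyperbolic manifolds are
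the main open case. Here linearity alone is of no help: Cooper and Manning \cite{CM}, Louder
\cite{Louder}, Calegari \cite{Calegari} and Mann \cite{Mann} found nonfaithful representations of
surface groups in $\PSL_2(\C)$ that kill no simple loop. A proof must therefore use something
particular to $3$-manifolds. Calegari points out one such property. The Gromov--Thurston norm of an
integral class in a $3$-manifold is an even integer, by theorems of Thurston and Gabai
\cite{Thurston,Gabai83}, and this prevents his construction from producing a counterexample. We
turn the same property into a source of simple loops.

Our approach is to show that the whole cover $\Sigma\to S$ defined by the kernel is planar. Simple
loops then come from Maskit's planarity theorem \cite{Maskit}. The idea of testing planarity by
intersection numbers in the cover goes back to Papakyriakopoulos \cite{Papa}. We obtain the vanishing
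of these numbers from a count of von Neumann dimensions, which is an $\ell^2$ version of the classical
bound for genus by the rank of a cup product.

Suppose that $S$ has genus $g$ and that the image $H$ is infinite, and put $b=\bb(H)$. The first
reduced $\ell^2$-cohomology of $\Sigma$ has dimension $2g-2$, and its cup product form is
nondegenerate. The classes coming from $H$ form a submodule $V$ of dimension $b$. Its annihilator
has dimension $2g-2-b$ and contains the Poincar\'e dual of every loop in $\Sigma$. Suppose now that
the image of $[S]$ in $H_2(H)$ is also carried by a surface $T$ of complexity $s$. Classes in $V$
that vanish on $T$ lie in the annihilator, and they form a submodule of dimension at least $b-s$.
Hence
\[
b-s\leq 2g-2-b.
\]
If equality holds, the annihilator is contained in $V$. It is then isotropic, so all intersection
numbers in $\Sigma$ vanish (Theorem~\ref{thm:planar}). For a noninjective map to a $3$-manifold,
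Scott's theorem on surface groups \cite{Scott78} and the evenness of the norm give $s\leq2g-4$. Thus
$b\leq2g-3$, and the extreme value forces planarity (Theorem~\ref{thm:slc}).

We do not prove the full conjecture. When $b\leq2g-4$ the inequality can be strict, and then the
argument gives nothing. This is always so when $H$ is a lattice in $\PSL_2(\C)$.

Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} recalls what we need about
$\ell^2$-cohomology, and Section~\ref{sec:planar} proves the planarity criterion for arbitrary
groups. Section~\ref{sec:three} treats $3$-manifolds. The applications, and two examples showing
where the method stops, are in Section~\ref{sec:applications}. Our general references are
\cite{Luck} for $\ell^2$-invariants and \cite{AFW} for $3$-manifold groups.

\subsection*{Definitions and notations}
Throughout, $S$ is a closed connected oriented surface of genus $g\geq2$ and $\Pi=\pi_1(S)$. A simple
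loop is \emph{essential} if it is not null-homotopic. We write $\Ncl{X}$ for the normal closure of
$X$ in $\Pi$. For a closed orientable surface $T$, the number $\chi_-(T)$ is the sum of $-\chi$ over
the components of $T$ other than spheres. It is a nonnegative even integer. All $3$-manifolds are
connected. They may be noncompact and may have boundary.

\begin{definition}
Let $H$ be a group and $\xi\in H_2(H;\Q)$. The \emph{complexity} $s(\xi)$ is the least value of
$\sum_i\chi_-(T_i)$ over all finite families of maps $j_i:T_i\to K(H,1)$, from closed connected
oriented surfaces, such that $\xi$ is a rational linear combination of the classes $(j_i)_*[T_i]$.
The empty family is allowed, so $s(0)=0$.
\end{definition}

\begin{definition}\label{def:compression}
Let $\rho:\Pi\to H$ be an epimorphism. Its \emph{kernel cover} is the regular cover $\Sigma\to S$
with $\pi_1(\Sigma)=\ker\rho$. We call $\rho$ a \emph{compression} if $\ker\rho$ is the normal closure
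of a finite, possibly empty, family of pairwise disjoint essential simple loops.
\end{definition}

Attach $2$-handles to $S\times[0,1]$ along such a family and fill the resulting boundary spheres.
This identifies a compression with the map induced by the inclusion of $S$ as the outer boundary of
a compression body. Let $T_1,\ldots,T_r$ be its inner boundary components, of genera $g_i\geq1$. Then
\begin{equation}\label{eq:compression}
H\cong\pi_1(T_1)*\cdots*\pi_1(T_r)*F_n,\qquad g=g_1+\cdots+g_r+n,\qquad
\rho_*[S]=\sum_i[T_i],
\end{equation}
where $F_n$ is free of rank $n$. If $r\geq1$, the compression body is also obtained from
$\bigsqcup_iT_i\times[0,1]$ by attaching $r+n-1$ one-handles, and their belt circles normally generate
$\ker\rho$.

\section{Main theorems}\label{sec:main}
We begin with the planarity criterion, in which no $3$-manifold appears.

\begin{theorem}\label{thm:planar}
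Let $H$ be an infinite finitely presented group and let $\rho:\Pi\to H$ be an epimorphism. Then
\begin{equation}\label{eq:main}
2\,\bb(H)\leq 2g-2+s(\rho_*[S]).
\end{equation}
If equality holds, then the kernel cover is planar, and $\ker\rho$ is the normal closure of positive
powers of finitely many pairwise disjoint simple loops. If $H$ is torsion-free, equality holds if and
only if $\rho$ is a compression.
\end{theorem}

\subsection*{The simple loop conjecture}

\begin{theorem}\label{thm:slc}
Let $M$ be an orientable $3$-manifold, and let $\rho:\Pi\to\pi_1(M)$ be a noninjective homomorphism
with image $H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\bb(H)>2g-4$, then $\ker\rho$ contains an essential simple loop.
\item We always have $\bb(H)\leq2g-3$. Equality holds if and only if either $\ker\rho$ is the normal
closure of one essential simple loop, or $g=2$ and $\rho$ is a compression onto $F_2$.
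\end{enumerate}
\end{theorem}

If $H$ is nontrivial and torsion-free, then $\bb(H)=-\chi(H)$. In that case the theorem says that a
counterexample to the conjecture must raise the Euler characteristic by at least two. In genus two
this leaves very little room.

\begin{theorem}\label{thm:genus-two}
Let $S$ have genus two.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\rho:\Pi\to\PSL_2(\C)$ have discrete torsion-free image which is not a lattice. Then $\rho$
is injective, or its image is abelian, or it is a compression onto one of
\[
\Z^2*\Z^2,\qquad \Z^2*\Z,\qquad \Z*\Z.
\]
In particular, the simple loop conjecture holds for $S$ and every complete orientable hyperbolic
$3$-manifold of infinite volume.
\item The simple loop conjecture holds for $S$ and every orientable $3$-manifold whose fundamental
group has no subgroup isomorphic to a torsion-free lattice of $\PSL_2(\C)$.
\end{enumerate}
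\end{theorem}

\subsection*{Applications in every genus}

\begin{corollary}\label{cor:one-relator}
Let $1\neq w\in\Pi$. The group $\Pi/\Ncl{w}$ embeds in the fundamental group of an orientable
$3$-manifold if and only if the conjugacy class of $w$ is represented by a simple loop. In particular,
the simple loop conjecture holds for all homomorphisms whose kernel is the normal closure of one
element.
\end{corollary}

\begin{corollary}\label{cor:boundary}
Let $N$ be a compact orientable irreducible $3$-manifold and let $f:S\to N$ be surjective on
fundamental groups. Suppose that $f_*[S]$ is a rational multiple of the class of a boundary component
$F$ of genus at least $g$. Then $F$ has genus $g$ and $f_*$ is a compression. In particular, $f_*$ is
injective or kills an essential simple loop.
\end{corollary}

\section{\texorpdfstring{$\ell^2$}{l2} preliminaries}\label{sec:prelim}
The material of this section is standard. We include the short arguments for surfaces, because the
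exact form of Poincar\'e duality matters below.

Fix a countable group $H$. A \emph{Hilbert module} is a Hilbert space with a unitary $H$-action which
is equivariantly isometric to a closed invariant subspace of some $\ell^2(H)^n$. Morphisms are bounded
equivariant operators. We write $\dim$ for the von Neumann dimension. It vanishes only on the zero
module and is additive on orthogonal sums. For a morphism $A:U\to U'$ it satisfies
\begin{equation}\label{eq:rank}
\dim U=\dim\ker A+\dim\overline{\im A};
\end{equation}
see \cite[Theorem~1.12]{Luck}. In particular, a closed submodule of $U$ with the same dimension as $U$
is equal to $U$.

Let $X$ be a connected CW complex with finite $2$-skeleton. A homomorphism $\pi_1(X)\to H$ defines a
principal $H$-cover $\widehat X\to X$, possibly disconnected. In degrees at most two, the cellular
cochains of $X$ with local coefficients in $\ell^2(H)$ are the square-summable complex cochains of
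$\widehat X$. They form Hilbert modules. Let $Z^1(X)$ and $B^1(X)$ be the cocycles and coboundaries of
this complex in degree one, and set
\[
\rH(X)=Z^1(X)\big/\overline{B^1(X)}.
\]
A cellular map compatible with the covers induces a morphism on $\rH$. If $X$ is a $K(H,1)$ and
$\widehat X$ is its universal cover, then $\bb(H)=\dim\rH(X)$. This number is zero for finite $H$.

\begin{lemma}\label{lem:betti}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $F$ be a closed connected oriented surface and let $\pi_1(F)\to H$ have infinite image. Then
$\dim\rH(F)=\chi_-(F)$.
\item If $H$ has a presentation with $p$ generators and $q$ relators, then $\bb(H)\geq p-q-1$.
\item For the group in \eqref{eq:compression} we have $\bb(H)=2g-1-r-n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Euler characteristic of a finite complex is the alternating sum of the dimensions of its reduced
$\ell^2$-cohomology groups \cite[Theorem~1.35]{Luck}. Applied to a presentation complex, this gives
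(ii). In (i), every component of $\widehat F$ is noncompact. So $\widehat F$ has no nonzero
square-summable $0$-cocycle or $2$-cycle, and only degree one contributes.

The first $\ell^2$-Betti number of a free product of $k$ infinite finitely presented groups is $k-1$
plus the sum of those of the factors \cite[Theorem~1.35]{Luck}. In (iii) this gives
$r+n-1+\sum_i(2g_i-2)=2g-1-r-n$.
\end{proof}

The inner product of $\ell^2(H)$ is invariant, so it defines a sesquilinear cup product
\[
\smile\;:H^1(X;\ell^2(H))\times H^1(X;\ell^2(H))\longrightarrow H^2(X;\C),
\]
which is natural in $X$. For a closed oriented surface $F$ and $a,b\in Z^1(F)$, we put
\[
\omega_F(a,b)=\langle a\smile b,[F]\rangle.
\]
Triangulate $F$, order its vertices, and lift this structure to $\widehat F$. For a triangle
$\tau=[v_0,v_1,v_2]$ of $\widehat F$, let $\epsilon_\tau=\pm1$ compare the vertex order with the
orientation. Cap product with the fundamental cycle sends a $1$-cochain $a$ to the $1$-chain
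\[
Da=\sum_\tau\epsilon_\tau\,a([v_0,v_1])\,[v_1,v_2].
\]
The operator $D$ is bounded and equivariant, and the Alexander--Whitney formula reads
\begin{equation}\label{eq:AW}
\omega_F(a,b)=\sum_\tau\epsilon_\tau\,a([v_0,v_1])\,\overline{b([v_1,v_2])}=\langle Da,b\rangle_{\ell^2}.
\end{equation}
Thus $\omega_F$ is continuous. It vanishes when either argument is a coboundary, so it descends to a
continuous form on $\rH(F)$.

\begin{lemma}\label{lem:duality}
Let $F$ be a closed connected oriented surface with a homomorphism $\pi_1(F)\to H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For a closed submodule $V\subseteq\rH(F)$, the annihilator
\[
V^\omega=\{a\in\rH(F):\omega_F(a,v)=0\text{ for all }v\in V\}
\]
is a closed submodule of dimension $\dim\rH(F)-\dim V$.
\item Every class in $H_1(\widehat F;\Z)$ is represented by $Da$ for a finitely supported integral
cocycle $a$. For two such cocycles $a,a'$, the number $\omega_F(a,a')$ is, up to sign, the algebraic
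intersection number of $Da$ and $Da'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is Poincar\'e duality $H^1_c(\widehat F)\cong H_1(\widehat F)$, under which cup product
corresponds to intersection.

For (i), cap product is, up to signs, a chain map from the finitely supported cochains of
$\widehat F$ to its finite chains. Both are bounded complexes of finitely generated free
$\Z H$-modules, and the map is a homology isomorphism by Poincar\'e duality. It is therefore a chain
homotopy equivalence over $\Z H$. Its homotopy inverse and the homotopies extend to bounded operators
on the $\ell^2$-completions. Hence $D$ induces a bounded isomorphism from $\rH(F)$ to the first reduced
$\ell^2$-homology. Identify both spaces with the square-summable harmonic $1$-cochains. By
\eqref{eq:AW} we then have $\omega_F(a,b)=\langle Ja,b\rangle$ for an invertible morphism $J$ of
$\rH(F)$. So $V^\omega=J^{-1}(V^\perp)$, and the dimension formula follows from \eqref{eq:rank}.
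\end{proof}

\section{Planar covers}\label{sec:planar}
A connected orientable surface is \emph{planar} if it embeds in the sphere. A nonplanar one contains
two simple loops that cross exactly once. So a connected orientable surface on which all algebraic
intersection numbers vanish is planar.

\begin{theorem}[Maskit \cite{Maskit}]\label{thm:maskit}
Let $K$ be a normal subgroup of $\Pi$ whose associated cover of $S$ is planar. Then there are
pairwise disjoint essential simple loops $c_1,\ldots,c_m$ on $S$, with $m\geq0$, and positive integers
$k_1,\ldots,k_m$ such that $K=\Ncl{c_1^{k_1},\ldots,c_m^{k_m}}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Write $b=\bb(H)$ and $s=s(\rho_*[S])$.

\smallskip\noindent\emph{Step 1.}
We compare the cohomology of $H$ with that of $S$. Triangulate $S$. Since $H$ is finitely presented,
$\ker\rho$ is the normal closure of finitely many elements. Attach $2$-cells to $S$ along edge loops
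representing them, and then attach cells of dimension at least three to obtain a $K(H,1)$ complex $X$.
It has finite $2$-skeleton and the same $1$-skeleton as $S$. The preimage of $S$ in the universal cover
$\widetilde X$ is the kernel cover $\Sigma$.

Because the $1$-skeleta agree, $B^1(X)=B^1(S)$, and $Z^1(X)$ is a closed submodule of $Z^1(S)$. Thus
$V=\rH(X)$ is a closed submodule of $\rH(S)$, of dimension $b$. Since $H$ is infinite,
Lemmas~\ref{lem:betti}(i) and~\ref{lem:duality}(i) give
\begin{equation}\label{eq:annihilator}
\dim V^\omega=2g-2-b.
\end{equation}

\smallskip\noindent\emph{Step 2.}
We find a large submodule of $V\cap V^\omega$. Choose cellular maps $j_i:T_i\to X$ from triangulated
closed connected oriented surfaces, and rational numbers $q_i$, with
\[
\rho_*[S]=\sum_iq_i\,(j_i)_*[T_i],\qquad \sum_i\chi_-(T_i)=s.
\]
If $\pi_1(T_i)$ has finite image in $H$, then $(j_i)_*[T_i]$ is zero in rational homology. We discard
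all such surfaces. Let $R$ be the kernel of the morphism
\[
(j_i^*)_i:V\longrightarrow\bigoplus_i\rH(T_i).
\]
The target has dimension at most $s$ by Lemma~\ref{lem:betti}(i). Hence $\dim R\geq b-s$ by
\eqref{eq:rank}.

For $a,v\in Z^1(X)$, naturality of the cup product gives
\[
\omega_S(a,v)=\langle a\smile v,\rho_*[S]\rangle
=\sum_iq_i\,\omega_{T_i}(j_i^*a,j_i^*v).
\]
Each $\omega_{T_i}$ descends to reduced cohomology, so the right side vanishes when the class of $a$
lies in $R$. Therefore $R\subseteq V^\omega$. Together with \eqref{eq:annihilator} this yields
\begin{equation}\label{eq:squeeze}
b-s\leq\dim R\leq\dim V^\omega=2g-2-b,
\end{equation}
which proves \eqref{eq:main}.

\smallskip\noindent\emph{Step 3.}
Suppose that equality holds in \eqref{eq:main}. By \eqref{eq:squeeze}, the closed submodule $R$ of
$V^\omega$ has full dimension. Hence
\begin{equation}\label{eq:isotropic}
V^\omega=R\subseteq V.
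\end{equation}
Let $a$ be a finitely supported integral cocycle on $\Sigma$. Then $Da$ is a finite integral
$1$-cycle. It bounds a finite $2$-chain in the simply connected complex $\widetilde X$, so every
$v\in Z^1(X)$ vanishes on it. By \eqref{eq:AW}, the class of $a$ lies in $V^\omega$.

If $a'$ is a second such cocycle, its class lies in $V^\omega$ as well, and hence in $V$ by
\eqref{eq:isotropic}. Consequently $\omega_S(a,a')=0$. By Lemma~\ref{lem:duality}(ii), all algebraic
intersection numbers on $\Sigma$ vanish. So $\Sigma$ is planar, and Theorem~\ref{thm:maskit} gives
$\ker\rho=\Ncl{c_1^{k_1},\ldots,c_m^{k_m}}$. If $H$ is torsion-free, each $c_i$ itself lies in the
kernel, and $\rho$ is a compression.

\smallskip\noindent\emph{Step 4.}
Conversely, let $\rho$ be a compression. In the notation of \eqref{eq:compression} we have
$s\leq\sum_i(2g_i-2)=2g-2r-2n$. Lemma~\ref{lem:betti}(iii) gives
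\[
2b=(2g-2)+(2g-2r-2n)\geq2g-2+s,
\]
so equality holds in \eqref{eq:main}.
\end{proof}

\section{Three-manifold groups}\label{sec:three}
Let $H$ be a finitely generated subgroup of the fundamental group of an orientable $3$-manifold.
Scott's core theorem \cite{Scott73}, applied to the corresponding cover, shows that $H=\pi_1(N)$ for a
compact orientable $3$-manifold $N$. In particular $H$ is finitely presented. We fill all boundary
spheres of $N$.

By the prime decomposition and the sphere theorem, $H$ is a free product of finite groups and
torsion-free groups. If $H$ is neither infinite cyclic nor a nontrivial free product, we may take $N$
to be irreducible. If in addition $H$ is infinite, then $N$ is aspherical. See \cite{AFW}. We use
three further results.

\begin{theorem}\label{thm:inputs}
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Lott--L\"uck)} If $N$ is a compact orientable irreducible $3$-manifold with infinite
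fundamental group, then $\bb(\pi_1N)=-\chi(N)=\frac12\chi_-(\partial N)$.
\item \textup{(Gabai)} Let $N$ be as in \textup{(i)}, let $\xi\in H_2(N;\Z)$, and let $d\geq1$. If a
map from a closed oriented surface $F$ to $N$ represents $d\xi$, then $\xi$ is represented by an
embedded closed oriented surface $T$ with $\chi_-(T)\leq\chi_-(F)/d$.
\item \textup{(Scott)} For every $1\neq w\in\Pi$ there is a connected finite cover $S'\to S$ such that
$w\in\pi_1(S')$ and $w$ is freely homotopic in $S'$ to a simple loop.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is \cite[Theorem~0.1]{LL}, whose hypothesis on the prime factors holds by geometrization.
Part (ii) is the equality of the singular and embedded Thurston norms
\cite[Corollary~6.18]{Gabai83}. Part (iii) is the theorem of \cite{Scott78} applied to the cyclic
subgroup generated by $w$.
\end{proof}

The next two lemmas are well known.

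\begin{lemma}\label{lem:surgery}
Let $F$ be a closed connected oriented surface of genus at least two, and let $f:F\to X$ send an
essential simple loop to a null-homotopic loop. Then $f_*[F]$ is represented by a map from a closed
oriented surface $F'$ with $\chi_-(F')=\chi_-(F)-2$.
\end{lemma}
\begin{proof}
Cut along the loop and cap both new boundary circles with the same null-homotopy. The homology class
is unchanged and $\chi$ increases by two. No sphere appears, because the loop is essential and $F$ is
not a torus.
\end{proof}

\begin{lemma}\label{lem:free-product}
If $H$ is infinite cyclic or a nontrivial free product, then every epimorphism $\rho:\Pi\to H$ kills
an essential simple loop.
\end{lemma}
\begin{proof}
Take for $X=K(H,1)$ a circle, or two aspherical complexes joined by an edge. Let $p$ be a point of the
circle or the midpoint of the edge. Realize $\rho$ by a map $f$ transverse to $p$ for which $f^{-1}(p)$
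has the fewest components. No component bounds a disc, since otherwise $\pi_2(X)=0$ would allow us to
remove it by a homotopy. The set $f^{-1}(p)$ is nonempty because $\rho$ is onto. Any of its components
is the required loop.
\end{proof}

The following proposition combines the two observations on the Gromov--Thurston norm recorded in
\cite{Calegari}: a surface realizing the norm is injective, and in a $3$-manifold the norm is even.

\begin{proposition}\label{prop:drop}
Let $H$ be the fundamental group of a compact orientable $3$-manifold. If $H$ is infinite and
$\rho:\Pi\to H$ is a noninjective epimorphism, then $s(\rho_*[S])\leq2g-4$.
\end{proposition}
\begin{proof}
If $\rho$ kills an essential simple loop, apply Lemma~\ref{lem:surgery}. Otherwise
Lemma~\ref{lem:free-product} shows that $H=\pi_1(N)$ with $N$ compact, orientable, irreducible and
aspherical. Realize $\rho$ by a map $f:S\to N$.

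Choose $1\neq w\in\ker\rho$. Let $S'\to S$ be a cover as in Theorem~\ref{thm:inputs}(iii), of degree
$d$. Lemma~\ref{lem:surgery}, applied to $S'\to N$, represents $d\,f_*[S]$ by a surface $F$ with
$\chi_-(F)=d(2g-2)-2$. By Theorem~\ref{thm:inputs}(ii), the class $f_*[S]$ is represented by a closed
oriented surface $T$ with $\chi_-(T)<2g-2$. As $\chi_-(T)$ is even, it is at most $2g-4$.
\end{proof}

Since $H$ may have finite free factors, we must also remove the exponents in Maskit's theorem.

\begin{lemma}\label{lem:torsion}
Let $H$ be the fundamental group of a compact orientable $3$-manifold. Let $\rho:\Pi\to H$ be an
epimorphism with kernel $\Ncl{c_1^{k_1},\ldots,c_m^{k_m}}$, where the $c_i$ are pairwise disjoint
essential simple loops and $k_i\geq1$. Then $\rho$ is a compression.
\end{lemma}
\begin{proof}
We may replace each $k_i$ by the order of $\rho(c_i)$ without changing the normal closure. Cut $S$
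along the loops, and cap each boundary circle arising from $c_i$ by a disc with a cone point of order
$k_i$. By van Kampen's theorem, $H$ is the fundamental group of a finite graph of groups. Its vertex
groups are the groups of the resulting closed orientable $2$-orbifolds, and its edge groups are the
$\Z/k_i$. The edge groups inject into the vertex groups because they inject into $H$. So the orbifolds
are good, and each vertex group is either one-ended or a finite group of rotations of $S^2$.

Suppose that $h=\rho(c_i)\neq1$. As $H$ is a free product of finite groups and torsion-free groups,
$h$ lies in a conjugate $A$ of a finite free factor. The centralizer of $h$ is contained in $A$, so it
is finite. A one-ended subgroup containing $h$ would also be contained in $A$, by the Kurosh subgroup
theorem, so there is no such subgroup.

Now consider the subtree of the Bass--Serre tree fixed by $h$. It contains an edge, and all its
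vertices have finite stabilizers. At such a vertex, the edges with nontrivial stabilizer correspond
equivariantly to the points of $S^2$ with nontrivial stabilizer. A nontrivial rotation fixes two
points, so $h$ fixes two edges at each of its fixed vertices. Hence it fixes infinitely many edges.

There are finitely many edge orbits and the edge stabilizers are finite. So we can find an edge $e$
and infinitely many distinct fixed edges $u_je$ for which $u_j^{-1}hu_j$ does not depend on $j$. The
infinitely many elements $u_ju_1^{-1}$ then centralize $h$, a contradiction. Thus $\rho(c_i)=1$ for
every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slc}]
Regard $\rho$ as an epimorphism onto $H$, and put $b=\bb(H)$. If $H$ is finite, then $b=0$ and there
is nothing to prove. Assume that $H$ is infinite.

We first prove (b). Theorem~\ref{thm:planar} and Proposition~\ref{prop:drop} give
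\[
2b\leq2g-2+s(\rho_*[S])\leq4g-6.
\]
So $b\leq2g-3$. If $b=2g-3$, then equality holds in \eqref{eq:main}. By Theorem~\ref{thm:planar} and
Lemma~\ref{lem:torsion}, $\rho$ is a compression, and Lemma~\ref{lem:betti}(iii) shows that $r+n=2$
in \eqref{eq:compression}. If $r\geq1$, the compression body has a single one-handle, whose belt circle
normally generates $\ker\rho$. If $r=0$, then $g=n=2$ and $H\cong F_2$. Conversely, $r+n=2$ in each of
the cases listed in (b), so $b=2g-3$.

For (a), suppose that $b>2g-4$ and that $\rho$ kills no essential simple loop. By
Lemma~\ref{lem:free-product}, $H$ is the fundamental group of a compact orientable irreducible
$3$-manifold. Theorem~\ref{thm:inputs}(i) shows that $b$ is an integer, so $b=2g-3$. In both cases of
(b) the kernel contains an essential simple loop, which is a contradiction.
\end{proof}

\section{Genus two and one-relator quotients}\label{sec:applications}
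For the second part of Theorem~\ref{thm:genus-two} we need the cases of the conjecture that were
already known.

\begin{theorem}[Hass, Rubinstein--Wang, Zemke \cite{Hass,RW,Zemke}]\label{thm:graph}
Let $M$ be a closed orientable $3$-manifold which is Seifert fibered, a graph manifold, or a Sol
manifold. Then every noninjective homomorphism $\Pi\to\pi_1(M)$ kills an essential simple loop.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:genus-two}]
(a) Suppose that $\rho$ is not injective and that its image $H$ is not abelian. Let $N$ be an
irreducible compact core of $\HH^3/H$. Since $H$ is not abelian, every torus in $\partial N$ is
incompressible and cuts off a rank two cusp. Since the volume is infinite, $\partial N$ must have a
component of genus at least two. Theorem~\ref{thm:inputs}(i) gives $\bb(H)\geq1=2g-3$.

By Theorem~\ref{thm:slc}(b), $\rho$ is a compression along one separating loop, along one
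nonseparating loop, or onto $F_2$. These give the three groups in the statement, and each kills an
essential simple loop. A homomorphism with abelian image kills every separating simple loop. This
proves the last assertion of (a).

(b) Suppose that $\rho$ is a counterexample, with image $H$. By Theorem~\ref{thm:slc}(a) we have
$\bb(H)=0$. By Lemma~\ref{lem:free-product}, $H$ is not infinite cyclic, and $H=\pi_1(N)$ for a compact
orientable irreducible $N$ without boundary spheres. If $H$ is finite, then $N$ is closed. If $H$ is
infinite, Theorem~\ref{thm:inputs}(i) shows that $\partial N$ is empty or consists of tori. These tori
are incompressible, because $N$ is not a solid torus.

The hypothesis excludes hyperbolic pieces from the geometric decomposition of $N$. By geometrization,
$N$ if it is closed, and its double otherwise, is one of the manifolds in Theorem~\ref{thm:graph}. The
double retracts onto $N$, so in either case $H$ embeds in the fundamental group of such a manifold.
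This contradicts Theorem~\ref{thm:graph}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one-relator}]
If $w$ is simple, then $H=\Pi/\Ncl{w}$ is the fundamental group of a compression body.

Conversely, suppose that $H$ embeds in the fundamental group of an orientable $3$-manifold. It has a
presentation with $2g$ generators and two relators, so $\bb(H)\geq2g-3$ by
Lemma~\ref{lem:betti}(ii). Its abelianization has rank at least $2g-1\geq3$, so $H\not\cong F_2$.
Theorem~\ref{thm:slc}(b) now gives $\Ncl{w}=\Ncl{c}$ for an essential simple loop $c$. This already
proves the last assertion. Finally, two elements of $\Pi$ with the same normal closure are conjugate
up to inversion, by the surface analogue of Magnus's theorem \cite{Bogopolski,Howie}. Hence $w$ is
conjugate to $c^{\pm1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:boundary}]
The manifold $N$ has a boundary component of positive genus. So it is aspherical, and $H=\pi_1(N)$ is
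infinite and torsion-free. Put $T=\partial N\setminus F$. With the boundary orientations we have
$[F]=-[T]$, so $s(f_*[S])\leq\chi_-(T)$. By Theorem~\ref{thm:inputs}(i),
\[
2\,\bb(H)=\chi_-(F)+\chi_-(T)\geq2g-2+s(f_*[S]).
\]
By Theorem~\ref{thm:planar} this is an equality. Hence $\chi_-(F)=2g-2$ and $f_*$ is a compression.
\end{proof}

\subsection*{Two obstructions}
We close with two examples. The first shows that Proposition~\ref{prop:drop} is special to
$3$-manifolds. The second shows that planarity of the kernel cover cannot be expected below our
threshold.

\begin{example}
Calegari \cite{Calegari} shows that the evident epimorphism from the surface group of genus three to
\[
G=\langle a,b,c,x,y\mid [a,b][c,a^2]=[x,y]\rangle
\]
is not injective and kills no essential simple loop, and that $G$ embeds in $\PSL_2(\C)$. By
Lemma~\ref{lem:betti}(ii) we have $\bb(G)\geq3=2g-3$. So Theorem~\ref{thm:slc}(a) fails for
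one-relator groups, and for subgroups of $\PSL_2(\C)$ that are not assumed discrete.
\end{example}

\begin{example}
Collapse a one-holed torus in $S$ to a point, obtaining a closed surface $T$ of genus $g-1$. The image
of $\Pi$ is the $3$-manifold group $\pi_1(T\times[0,1])$, whose first $\ell^2$-Betti number is $2g-4$.
The one-holed torus lifts to the kernel cover, which is therefore not planar. The conclusion of the
simple loop conjecture holds here, but only proper subgroups of the kernel can define planar covers.
To reach the remaining cases by this method, one would have to find such a subgroup that is nontrivial
and normal in $\Pi$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of
Lectures in Mathematics, European Mathematical Society, 2015.
\bibitem{Bogopolski} O. Bogopolski, A surface groups analogue of a theorem of Magnus, in
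\emph{Geometric methods in group theory}, Contemp. Math. 372, Amer. Math. Soc., 2005, 59--69.
\bibitem{Calegari} D. Calegari, Certifying incompressibility of noninjective surfaces with scl,
\emph{Pacific J. Math.} 262 (2013), 257--262.
\bibitem{CM} D. Cooper and J. F. Manning, Non-faithful representations of surface groups into
$SL(2,\C)$ which kill no simple closed curve, \emph{Geom. Dedicata} 177 (2015), 165--187.
\bibitem{Gabai83} D. Gabai, Foliations and the topology of $3$-manifolds, \emph{J. Differential Geom.}
18 (1983), 445--503.
\bibitem{Gabai85} D. Gabai, The simple loop conjecture, \emph{J. Differential Geom.} 21 (1985),
143--149.
\bibitem{Hass} J. Hass, Minimal surfaces in manifolds with $S^1$ actions and the simple loop conjecture
for Seifert fibered spaces, \emph{Proc. Amer. Math. Soc.} 99 (1987), 383--388.
\bibitem{Howie} J. Howie, Some results on one-relator surface groups, \emph{Bol. Soc. Mat. Mexicana}
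(3) 10 (2004), 255--262; erratum, 545--546.
\bibitem{Kirby} R. Kirby (ed.), Problems in low-dimensional topology, in \emph{Geometric topology
(Athens, GA, 1993)}, AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 35--473.
\bibitem{LL} J. Lott and W. L\"uck, $L^2$-topological invariants of $3$-manifolds, \emph{Invent. Math.}
120 (1995), 15--60.
\bibitem{Louder} L. Louder, Simple loop conjecture for limit groups, \emph{Israel J. Math.} 199 (2014),
527--545.
\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory},
Ergeb. Math. Grenzgeb. (3) 44, Springer, 2002.
\bibitem{Mann} K. Mann, A counterexample to the simple loop conjecture for $\PSL(2,\mathbb R)$,
\emph{Pacific J. Math.} 269 (2014), 425--432.
\bibitem{Maskit} B. Maskit, A theorem on planar covering surfaces with applications to $3$-manifolds,
\emph{Ann. of Math.} (2) 81 (1965), 341--355.
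\bibitem{Papa} C. D. Papakyriakopoulos, Planar regular coverings of orientable closed surfaces, in
\emph{Knots, groups, and 3-manifolds}, Ann. of Math. Studies 84, Princeton Univ. Press, 1975, 261--292.
\bibitem{RW} J. H. Rubinstein and S. Wang, $\pi_1$-injective surfaces in graph manifolds,
\emph{Comment. Math. Helv.} 73 (1998), 499--515.
\bibitem{Scott73} G. P. Scott, Compact submanifolds of $3$-manifolds, \emph{J. London Math. Soc.} (2) 7
(1973), 246--250.
\bibitem{Scott78} P. Scott, Subgroups of surface groups are almost geometric, \emph{J. London Math.
Soc.} (2) 17 (1978), 555--565; correction, 32 (1985), 217--220.
\bibitem{Thurston} W. P. Thurston, A norm for the homology of $3$-manifolds, \emph{Mem. Amer. Math.
Soc.} 59 (1986), no.~339, 99--130.
\bibitem{Zemke} D. Zemke, The simple loop conjecture for $3$-manifolds modeled on Sol, \emph{Algebr.
Geom. Topol.} 16 (2016), 3051--3071.
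\end{thebibliography}
\end{document}
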